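\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Separability of High-dimensional Random Quantum Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entanglement of a Gaussian quantum state is determined by its covariance matrix. It is usually detected by the positive partial transpose (PPT) criterion, which can fail once both parties hold two modes. For random covariance matrices, the probability of separability has been known only from simulations. We show that separability is equivalent to the joint measurability of two whitened symplectic forms, and use this to determine the limiting probability. In the shifted Gaussian orthogonal ensemble of Lepp\"aj\"arvi, Nechita and Sengupta, with any fixed variance and any bipartition, the state is separable with probability tending to $1/2$, and is PPT but entangled with probability tending to $0$. We further prove that every PPT covariance matrix becomes separable after multiplication by $\sqrt2$, and that this constant is optimal. For Gaussian boson sampling with equal squeezing, the PPT criterion is shown to be exact for every interferometer, which gives an explicit separability threshold for two subsystems of a random one.
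\end{abstract}

\section{Introduction}
Deciding whether a state is separable or entangled is a basic problem of quantum information theory. For Gaussian states of bosonic modes it is a problem about covariance matrices, and can be solved numerically by an iteration \citep{GKLC01} or by semidefinite programming \citep{HE06}. These methods decide one matrix at a time. They do not tell us what happens for a typical matrix when the number of modes is large, which is the question studied in this paper.

The standard closed-form test is the positive partial transpose (PPT) criterion. A Gaussian state that fails it has distillable entanglement \citep{GDCZ01}. A state that passes it is separable if one party holds a single mode \citep{S00,WW01}, but \citet{WW01} found PPT entangled states, also called bound entangled states, with two modes on each side. The criterion is known to be exact for isotropic states \citep{BR03} and bisymmetric states \citep{SAI05}. \citet{LSA18} added the mono-symmetric states and the states invariant under partial transposition. The random matrices considered below belong to none of these classes. The recent results of \citet{Y26} and \citet{SvL26} concern mixtures over different partitions, and do not decide separability across a given one.

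For random states of finite-dimensional systems, bound entanglement is typical over a wide range of parameters \citep{ASY14}. Much less is known for Gaussian states. \citet{FK19}, \citet{I23} and \citet{Z26} study the entropy of one subsystem of a random pure state, and \citet{A24} study the entanglement between two single modes. \citet{LNS24} introduced an ensemble of mixed states, obtained by shifting a matrix from the Gaussian orthogonal ensemble (GOE). They found its limiting spectra, and showed that a rescaled version is PPT after adding any fixed multiple of the identity. For separability they gave numerical estimates, and reported a large proportion of PPT entangled states. The limiting probability was left undetermined. One obstacle is that every matrix in the ensemble lies on the boundary of the set of admissible covariance matrices, so an approximate separable decomposition is of no use.

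Our first contribution is to determine this limit for every fixed variance and every bipartition. Half of the states are separable, half violate the PPT criterion, and the proportion of bound entangled states tends to zero. The proof rests on a reformulation of the criterion of \citet{WW01}. After whitening by the covariance matrix, separability becomes the joint measurability of two binary observables. Near the edge of the GOE spectrum these observables are close to matrices of rank two, and an exact solution can be written down.

The second contribution concerns the worst case. A covariance matrix of $g$ parties that is PPT across all cuts becomes fully separable when multiplied by $g^{1/2}$, and no smaller constant works. The matrix inequality behind this statement, and its extremal example, are known from the theory of matrix convex sets \citep{PSS18,BN18}. What is new, to our knowledge, is their connection with Gaussian separability. A different link between incompatible measurements and Gaussian states, through steering, is given by \citet{K17}.

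The third contribution is a new class of states for which the PPT criterion is exact. It contains all marginals of Gaussian boson sampling with equal squeezing and uniform loss. For a Haar random interferometer we then obtain the exact separability threshold for two subsystems of macroscopic size.

Section~\ref{sec:crit} sets up the problem and gives the criterion. Section~\ref{sec:goe} treats the shifted GOE, Section~\ref{sec:worst} the worst case, and Section~\ref{sec:gbs} boson sampling. Section~\ref{sec:disc} lists what remains open. All proofs are in the appendices.

\section{Separability criterion}\label{sec:crit}
Consider $n$ modes, and let $\Omega$ be the direct sum of $n$ copies of $\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. A \emph{quantum covariance matrix} (QCM) is a real symmetric $2n\times2n$ matrix $V$ with $V\ge i\Omega$. Complex conjugation gives $V\ge-i\Omega$, and $V$ is necessarily positive definite.

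Divide the modes among $g$ parties. Let $\Omega_j$ be the block of $\Omega$ belonging to party $j$, padded with zeros when needed, so that $\Omega=\sum_j\Omega_j$. By \citet{WW01}, the Gaussian state with covariance matrix $V$ is fully separable if and only if
\begin{equation}\label{eq:ww}
V\ge\gamma_1\oplus\cdots\oplus\gamma_g\quad\text{for some QCMs }\gamma_1,\ldots,\gamma_g.
\end{equation}
We then call $V$ \emph{separable}. The state is PPT across all cuts if and only if
\begin{equation}\label{eq:ppt}
V\ge i\sum_{j=1}^g\epsilon_j\Omega_j\quad\text{for all }\epsilon\in\{-1,1\}^g,
\end{equation}
and we then call $V$ \emph{PPT}. For two parties $A$ and $B$, holding $n_A$ and $n_B$ modes, write $\Omega'=\Omega_A-\Omega_B$. In this case a QCM is PPT exactly when $V\ge i\Omega'$.

It is convenient to whiten the two forms by $V$. Define the Hermitian matrices
\[
E=V^{-1/2}i\Omega V^{-1/2},\qquad F=V^{-1/2}i\Omega'V^{-1/2}.
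\]
The uncertainty relation says that $\|E\|\le1$, and the PPT condition says that $\|F\|\le1$. Each matrix therefore describes a measurement with outcomes $\pm1$. The two are \emph{jointly measurable} if there are four matrices $G_{st}\ge0$, with $s,t\in\{-1,1\}$, such that $\sum G_{st}=I$, $\sum sG_{st}=E$ and $\sum tG_{st}=F$.

\begin{theorem}[Criterion]\label{thm:crit}
A QCM $V$ is separable if and only if there are real symmetric $2n\times2n$ matrices $T_1,\ldots,T_g$ with
\begin{equation}\label{eq:crit}
T_j\ge i\Omega_j\quad(j=1,\ldots,g),\qquad\sum_{j=1}^gT_j\le V.
\end{equation}
For two parties, this holds if and only if $E$ and $F$ are jointly measurable.
\end{theorem}

Unlike the matrices in \eqref{eq:ww}, the $T_j$ are not tied to the blocks of the parties. Condition \eqref{eq:crit} is thus preserved by any real congruence applied to $V$ and all the $\Omega_j$. In particular, we are free to work in the eigenbasis of a random matrix.

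\section{Shifted Gaussian orthogonal ensemble}\label{sec:goe}
\subsection{Limiting probabilities}
The following model is the ensemble $\mathrm{RQCM}(2n,\sigma)$ of \citet{LNS24}.

\begin{condition}\label{c:goe}
The matrix $G$ is real symmetric of order $2n$. Its entries on and above the diagonal are independent centred normal variables, with variance $2\sigma^2$ on the diagonal and $\sigma^2$ off it. The constant $\sigma>0$ is fixed, and
\[
V=G+\lambda_{\max}(i\Omega-G)\,I.
\]
The bipartition is deterministic, with $n_A,n_B\ge1$ and $n_A+n_B=n$.
\end{condition}

The shift is the smallest one that produces a QCM, so $V-i\Omega$ is singular. No restriction is placed on the ratio $n_A/n_B$.

\begin{theorem}[Shifted GOE]\label{thm:goe}
Under Condition~\ref{c:goe}, as $n\to\infty$,
\[
\Prob(V\text{ is separable})\to\tfrac12,\qquad\Prob(V\text{ is not PPT})\to\tfrac12.
\]
Consequently, the probability that $V$ is PPT and entangled tends to $0$.
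\end{theorem}

\subsection{Separability on the boundary}
The main step is deterministic. Let $V$ be a QCM with a unit eigenvector $e$. Let $P$ be the projection onto $e^\perp$ and $D$ the restriction of $V$ to $e^\perp$. For $J\in\{A,B\}$, define a vector and an antisymmetric matrix on $e^\perp$ by
\begin{equation}\label{eq:xa}
x_J=D^{-1/2}\Omega_Je,\qquad\alpha_J=D^{-1/2}P\Omega_JPD^{-1/2}.
\end{equation}
Put $x=x_A+x_B$ and $M=\alpha_A+\alpha_B$. When $\|M\|<1$, let
\begin{equation}\label{eq:qy}
q=(I+M^2)^{-1}x,\qquad p=-Mq,\qquad y_J=x_J+\alpha_Jp.
\end{equation}
Then $y_A+y_B=q$. Finally, let $\Pi$ be the projection onto the span of $y_A$ and $y_B$, and set $\rho_J=\|\alpha_J\Pi\|$.

\begin{lemma}\label{lem:bd}
Suppose that $V-i\Omega$ is singular and that $\|\alpha_A\|,\|\alpha_B\|<1/4$. Suppose also that $y_A$ and $y_B$ are linearly independent, that $\ip{y_A}{y_B}>0$, and that
\begin{equation}\label{eq:margin}
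\ip{y_A}{y_B}\ge16\max\bigl\{\rho_A^2\ip{y_B}{q},\ \rho_B^2\ip{y_A}{q}\bigr\}.
\end{equation}
Then $V$ is separable, and $V-i\Omega'$ is positive definite.
\end{lemma}

We apply the lemma with $e$ the lowest eigenvector of $G$. For a balanced bipartition, up to factors $n^{o(1)}$, the left side of \eqref{eq:margin} has size $n^{-5/6}$ and the right side is at most $n^{-7/6}$. The sign of the left side is asymptotically that of a fair coin, and this sign decides separability.

\section{Worst case of the PPT criterion}\label{sec:worst}
Although bound entanglement is rare in the above ensemble, it does occur. The next theorem measures how far a PPT matrix can be from the separable ones.

\begin{theorem}[Optimal scaling]\label{thm:scale}
If a QCM $V$ of $g\ge2$ parties is PPT, then $g^{1/2}V$ is separable. For every $s<g^{1/2}$ there is a PPT matrix $V$ such that $sV$ is not separable. When $g=2$, such matrices exist with $n_A=n_B=2$.
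\end{theorem}

The constant depends on neither the number of modes nor the energy. Hence the following bound holds at all energies.

\begin{corollary}\label{cor:dom}
If a bipartite Gaussian state $\varrho$ of $n$ modes is PPT, then $\varrho\le2^{n/2}\varrho'$ for a separable Gaussian state $\varrho'$. That is, its max-relative entropy of entanglement is at most $n/2$ bits.
\end{corollary}

\section{Boson sampling model}\label{sec:gbs}
\subsection{States without bound entanglement}
We return to two parties, and impose a condition on the part of $V$ that commutes with $\Omega$.

\begin{condition}\label{c:flat}
There are scalars $\nu_A,\nu_B$ such that $V+\Omega V\Omega^\top=2(\nu_AI_{2n_A}\oplus\nu_BI_{2n_B})$.
\end{condition}

In terms of the annihilation operators of a centred state, this says that the matrix $\langle a_j^\dagger a_k\rangle$ is diagonal and is constant on each party. The correlations $\langle a_ja_k\rangle$ are unrestricted.

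\begin{theorem}[Exactness of PPT]\label{thm:flat}
Under Condition~\ref{c:flat}, a QCM is separable if and only if it is PPT.
\end{theorem}

\subsection{Separability threshold}
Suppose that $K$ modes are squeezed with the same parameter $r>0$, sent through an interferometer $U\in\mathrm U(K)$, and transmitted with efficiency $\eta\in(0,1]$. The parties keep the first $n=n_A+n_B$ modes. With the positions listed before the momenta, their covariance matrix is
\begin{equation}\label{eq:gbs}
V=\nu I+\mu\begin{pmatrix}\operatorname{Re}W&\operatorname{Im}W\\\operatorname{Im}W&-\operatorname{Re}W\end{pmatrix},\qquad\nu=1-\eta+\eta\cosh2r,\quad\mu=\eta\sinh2r,
\end{equation}
where $W$ is the upper left $n\times n$ block of $UU^\top$. For $\eta=1$ this is the model of \citet{I23}. The second term in \eqref{eq:gbs} anticommutes with $\Omega$, so Theorem~\ref{thm:flat} applies for every $U$.

\begin{condition}\label{c:gbs}
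In \eqref{eq:gbs}, $U$ is Haar distributed and $r,\eta$ are fixed. As $K\to\infty$, $n_A/K\to a>0$ and $n_B/K\to b>0$, with $a+b<1$.
\end{condition}

For $w\ge0$, let $\chi_1(w)$ be the solution $z\in[0,\nu-1)$ of
\begin{equation}\label{eq:chi}
\frac{az}{\nu-1-z}+\frac{bz}{\nu+1-z}=w.
\end{equation}
Define $\chi_2(w)$ in the same way with $a$ and $b$ exchanged, and put
\[
\Phi=\sup_{w>0}\ \frac{1+w}{w}\,\chi_1(w)\chi_2(w).
\]

\begin{theorem}[Threshold]\label{thm:gbs}
Under Condition~\ref{c:gbs}, with probability tending to one, $V$ is separable if $\mu^2<\Phi$, and $V$ is not PPT if $\mu^2>\Phi$.
\end{theorem}

The formula simplifies when the two subsystems have the same size.

\begin{corollary}\label{cor:gbs}
Let $a=b=\kappa/2$. With probability tending to one, $V$ is separable if $\kappa<\kappa_*$ and is not PPT if $\kappa>\kappa_*$, where
\[
\kappa_*=\max_{1\le x\le\nu}\frac{(\nu-x)(x^2-1)}{x\{\mu^2-(\nu-x)^2\}}.
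\]
Without loss,
\[
\frac1{\kappa_*}=\min_{1<x<\cosh2r}\Bigl\{\frac{2x^2}{x^2-1}+\frac{x}{\cosh2r-x}\Bigr\}.
\]
In this case $\kappa_*$ increases with $r$, is asymptotic to $r^2/2$ as $r\to0$, and tends to $1/2$ as $r\to\infty$.
\end{corollary}

Thus, without loss, two equal subsystems that together hold at least half of the modes are entangled at every squeezing level. If they hold less than half, sufficiently strong squeezing makes them separable.

\section{Discussion}\label{sec:disc}
Theorem~\ref{thm:goe} is a limit statement, and makes no claim about the sizes that can be reached by simulation. It keeps $\sigma$ fixed. \citet{LNS24} also consider the rescaled ensemble, in which $\sigma$ is replaced by $\sigma(2n)^{-1/2}$. Our proof does not apply there, because the matrices $\alpha_J$ are no longer small, and we do not know the limiting probability of separability in that regime. For boson sampling, unequal squeezing violates Condition~\ref{c:flat}, and the existence of a bound entangled phase is then open. We have also not treated the critical case $\mu^2=\Phi$.

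\appendix

\section{Proofs of Theorems \ref{thm:crit} and \ref{thm:scale} and Corollary \ref{cor:dom}}
Throughout the appendices, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the spectral norm and $\|\cdot\|_F$ the Frobenius norm.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
If \eqref{eq:ww} holds, take $T_j$ to be $\gamma_j$ padded with zeros. Conversely, assume \eqref{eq:crit}. Since $T_j\ge\pm i\Omega_j$, we have $T_j\ge0$. Let $\gamma_j$ be its Schur complement on party $j$, defined by
\[
u^*\gamma_ju=\inf_v\,(u+v)^*T_j(u+v),
\]
where $u$ is supported on party $j$ and $v$ on the other parties. Then $\gamma_j$ is real symmetric, and $T_j$ dominates $\gamma_j$ padded with zeros. Each term in the infimum is at least $u^*i\Omega_ju$, so $\gamma_j$ is a QCM. Summing over $j$ gives \eqref{eq:ww}. This use of Schur complements is in the spirit of \citet{LSA18}.

Now let $g=2$, and write $H_A=(E+F)/2$ and $H_B=(E-F)/2$. These matrices are purely imaginary. By whitening, \eqref{eq:crit} is equivalent to the existence of a real symmetric $S$ with
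\begin{equation}\label{eq:S}
S\ge\pm H_A,\qquad I-S\ge\pm H_B.
\end{equation}
Given $S$, a joint measurement is $G_{s,s}=(S+sH_A)/2$ and $G_{s,-s}=(I-S+sH_B)/2$. Given a joint measurement, the matrix $S=G_{1,1}+G_{-1,-1}$ satisfies \eqref{eq:S}. So does its complex conjugate, and hence its real part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Let $H_j=V^{-1/2}i\Omega_jV^{-1/2}$. By \eqref{eq:ppt}, $(\sum_j\epsilon_jH_j)^2\le I$ for all signs. Averaging over the signs gives $\sum_jH_j^2\le I$. The matrices
\[
S_j=\tfrac12\bigl(g^{1/2}H_j^2+g^{-1/2}I\bigr)
\]
are real, and satisfy $S_j\ge H_j$ and $\sum_jS_j\le g^{1/2}I$. Thus $T_j=V^{1/2}S_jV^{1/2}$ verifies \eqref{eq:crit} for $g^{1/2}V$.

For optimality, take pairwise anticommuting real $d\times d$ matrices $C_1,\ldots,C_g$, each antisymmetric and orthogonal. Such matrices exist for $d=2^g$, as the generators of a Clifford algebra acting on itself. For $g=2$ they exist with $d=4$, as two quaternion units. Give each party $d/2$ modes. After an orthogonal change of basis within each party, the symplectic form of party $j$ is $C_j$.

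Let $Y$ be the $g\times g$ block matrix with every block equal to $I_d$. For $t\ge0$ put
\[
c_t=\max_\epsilon\Bigl\|(Y+tI)^{1/2}\Bigl(\sum_j\epsilon_j\Omega_j\Bigr)(Y+tI)^{1/2}\Bigr\|.
\]
Since $Y^{1/2}=g^{-1/2}Y$, we have $c_0=\max_\epsilon\|\sum_j\epsilon_jC_j\|=g^{1/2}$. For $t>0$ the matrix $V_t=c_t(Y+tI)^{-1}$ is PPT, and $\tr(YV_t)\le c_td$. A QCM $\gamma_j$ of order $d$ has trace at least $d$. Therefore $sV_t\ge\bigoplus_j\gamma_j$ implies $sc_td\ge gd$. As $t\to0$, the lower bound $g/c_t$ on $s$ tends to $g^{1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dom}]
Let $c=2^{1/2}$, and let $\varrho'$ have the same mean as $\varrho$ and covariance matrix $cV$. It is separable by Theorem~\ref{thm:scale}. By Williamson's theorem, one unitary transforms both states into products of thermal states, with parameters $\nu_l\ge1$ and $c\nu_l$ respectively. A thermal state with parameter $\nu$ has eigenvalues $2(\nu-1)^k/(\nu+1)^{k+1}$, $k\ge0$. The ratio of the eigenvalues for $\nu$ and $c\nu$ is at most $(c\nu+1)/(\nu+1)\le c$. Hence $\varrho\le c^n\varrho'$.
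\end{proof}

\section{Proof of Lemma \ref{lem:bd}}\label{app:lem}
\textbf{Step 1: the null vector.}
Let $\varepsilon$ be the eigenvalue of $V$ at $e$. Use coordinates adapted to $\mathbb Re\oplus e^\perp$, and apply the congruence by $1\oplus D^{-1/2}$. The matrices become
\[
V=\begin{pmatrix}\varepsilon&0\\0&I\end{pmatrix},\qquad\Omega_J=\begin{pmatrix}0&-x_J^\top\\x_J&\alpha_J\end{pmatrix}.
\]
The lower right block $I-iM$ of $V-i\Omega$ is positive definite, so a null vector can be scaled to have first coordinate $1$. Separating real and imaginary parts shows that it equals $\xi=(1,p+iq)$, with $p,q$ as in \eqref{eq:qy}. The first row gives
\begin{equation}\label{eq:eps}
\varepsilon=\ip xq.
\end{equation}
So far we have used only the singularity of $V-i\Omega$ and the bound $\|M\|<1$.

\medskip\noindent\textbf{Step 2: reduction to $e^\perp$.}
Suppose that $S$ is a real symmetric matrix on $e^\perp$ with
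\begin{equation}\label{eq:goal}
Sq=y_A,\qquad S>i\alpha_A,\qquad I-S>i\alpha_B.
\end{equation}
Define
\[
T=\begin{pmatrix}s&h^\top\\h&S\end{pmatrix},\qquad h=-Sp-\alpha_Aq,\qquad s=\ip{x_A}q-\ip hp.
\]
The equation $(T-i\Omega_A)\xi=0$ consists of four real equations. Three of them are $Sq=y_A$ and the definitions of $h$ and $s$. The fourth is $\ip hq+\ip{x_A}p=0$. It holds because $\alpha_A$ is antisymmetric, so that $\ip hq=-\ip p{y_A}=-\ip p{x_A}$. Subtracting from $(V-i\Omega)\xi=0$, we also get $(V-T-i\Omega_B)\xi=0$.

Every vector is the sum of a multiple of $\xi$ and a vector with first coordinate zero. By \eqref{eq:goal}, the matrices $T-i\Omega_A$ and $V-T-i\Omega_B$ are therefore positive semidefinite, each with kernel $\mathbb C\xi$. Theorem~\ref{thm:crit} shows that $V$ is separable. Moreover,
\[
V-i\Omega'=(T-i\Omega_A)+\overline{(V-T-i\Omega_B)}.
\]
The two kernels on the right are $\mathbb C\xi$ and $\mathbb C\bar\xi$. They differ because $q\ne0$, so $V-i\Omega'>0$.

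\medskip\noindent\textbf{Step 3: construction of $S$.}
Condition \eqref{eq:goal} is unchanged if $y_A$, $y_B$ and $q$ are multiplied by the same scalar, so assume $|q|=1$. Put $\theta=\ip{y_A}{y_B}$ and $t_J=\ip{y_J}q=|y_J|^2+\theta$. Then $t_A+t_B=1$. The matrix
\[
R=\Pi-\frac{y_Ay_A^\top}{t_A}-\frac{y_By_B^\top}{t_B}
\]
is supported on the plane $\mathcal H=\operatorname{ran}\Pi$. It annihilates $q$ and has trace $\theta/(t_At_B)$. Hence $R=\theta ww^\top/(t_At_B)$, where $w$ is a unit vector of $\mathcal H$ orthogonal to $q$. Set
\[
S=\frac{y_Ay_A^\top}{t_A}+\frac R2+\frac{I-\Pi}2,\qquad\text{so that}\qquad I-S=\frac{y_By_B^\top}{t_B}+\frac R2+\frac{I-\Pi}2.
\]
Then $Sq=y_A$ and $0\le S\le I$. The parallelogram spanned by $y_A$ and $w$ has area $t_A$. Thus $S$ restricted to $\mathcal H$ has determinant $\theta/(2t_B)$, and both of its eigenvalues are at least this number.

Split $S^{-1/2}\alpha_AS^{-1/2}$ into blocks according to $\mathcal H\oplus\mathcal H^\perp$. By \eqref{eq:margin}, $\rho_A(t_B/\theta)^{1/2}\le1/4$. We bound the blocks in turn.
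\begin{itemize}
\item The block on $\mathcal H$ is antisymmetric of order two. Its norm is at most $\rho_A$ divided by the square root of the above determinant, and so is less than $1/2$.
\item The block on $\mathcal H^\perp$ has norm at most $2\|\alpha_A\|<1/2$.
\item Each off-diagonal block has norm at most $2\rho_A(t_B/\theta)^{1/2}\le1/2$.
\end{itemize}
The whole matrix has norm less than one, which gives $S>i\alpha_A$. Exchanging $A$ and $B$ gives $I-S>i\alpha_B$. This proves \eqref{eq:goal} and the lemma.\qed

\section{Proof of Theorem \ref{thm:goe}}
\subsection{Notation and known results}
Let $N=2n$ and $a_J=n_J/n$. By symmetry assume $a:=a_A\le1/2$, and note that $a\ge2/N$. We write $X\prec Y$ if $\Prob(|X|>N^\delta|Y|)\to0$ for every $\delta>0$. Most bounds of this form below follow from a conditional second moment and Markov's inequality.

Let $\lambda_1<\cdots<\lambda_N$ be the eigenvalues of $G$, and $v_1,\ldots,v_N$ its eigenvectors. The eigenvectors may be taken as the columns of a Haar orthogonal matrix independent of the eigenvalues. Put $d_j=\lambda_j-\lambda_1$. We use two known results.
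\begin{enumerate}
\item Rigidity \citep{EYY12}: if $q_j$ is the $j/N$ quantile of the semicircle law on $[-2,2]$, then
\[
\max_j\ \min(j,N+1-j)^{1/3}\,|\lambda_j-\sigma N^{1/2}q_j|\prec N^{-1/6}.
\]
\item The first gap \citep{RRV11}: $N^{1/6}d_2$ converges in distribution to an almost surely positive random variable.
\end{enumerate}
These give
\begin{equation}\label{eq:gaps}
d_2\prec N^{-1/6},\qquad d_N\prec N^{1/2},\qquad\max_{j\ge2}\,j^{2/3}/d_j\prec N^{1/6}.
\end{equation}
For the last bound, use $d_j\ge d_2$ when $j\le N^\delta$, and use rigidity with $q_j+2\ge c(j/N)^{2/3}$ for larger $j$.

Let $D_0=\sum_{j\ge2}d_jv_jv_j^\top$, acting on $v_1^\perp$, and let $m=\tr D_0^{-1}/(N-1)$. By \eqref{eq:gaps},
\begin{equation}\label{eq:traces}
N^{-1/2}\prec m\prec N^{-1/2},\qquad\tr D_0^{-2}\prec N^{1/3},\qquad\tr D_0^{-3}\prec N^{1/2}.
\end{equation}

We also need an elementary fact. If $O$ is Haar orthogonal of order $k$, $H$ is symmetric and $y,z\in\mathbb R^k$, then
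\begin{equation}\label{eq:haar}
\E(y^\top OHO^\top z)=\frac{\ip yz\tr H}k,\qquad\operatorname{var}(y^\top OHO^\top z)\le\frac{2|y|^2|z|^2\tr H^2}{k^2}.
\end{equation}
For $y=z$ this follows from the fourth moments of the uniform law on the sphere, and the general case follows by polarization.

We will apply Lemma~\ref{lem:bd} with $e=v_1$. Then $D=D_0+\varepsilon I$, where $\varepsilon>0$ is the smallest eigenvalue of $V$. Since $\varepsilon$ depends on the eigenvectors, we first estimate each quantity with $D_0$ in place of $D$.

Let $u_J=\Omega_Jv_1$. The vectors $u_A$, $u_B$ and $v_1$ are mutually orthogonal. The variable $|u_J|^2$ has a beta law with parameters $(n_J,n-n_J)$. Hence $a_J\prec|u_J|^2\prec a_J$ and $\E|u_J|^4\le3a_J^2$. Given $v_1$, the coordinates of $u_A/|u_A|$ and $u_B/|u_B|$ in the basis $(v_j)_{j\ge2}$ form a uniformly distributed orthonormal pair $(\omega,\omega')$. In particular,
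\begin{equation}\label{eq:u}
|D_0^{-1}u_J|^2\prec a_JN^{-2/3},\qquad|D_0^{-3/2}u_J|^2\prec a_JN^{-1/2}.
\end{equation}

\subsection{Norms of $\alpha_J$ and $x_J$}
Let $\alpha_J^0$ be defined by \eqref{eq:xa} with $D_0$ in place of $D$. Since $D\ge D_0$ and the two commute, $\|\alpha_J\|\le\|\alpha_J^0\|$. For $j\ne k$ we have $\E(v_j^\top\Omega_Jv_k)^2=a_J/(N-1)$. Therefore
\begin{equation}\label{eq:alpha}
\|\alpha_J\|^2\le\|\alpha_J^0\|_F^2\prec a_JNm^2\prec a_J.
\end{equation}

We also need these norms to tend to zero. The block of $\alpha_J^0$ with both indices larger than $N^{1/2}$ has norm at most $\max_{j>N^{1/2}}d_j^{-1}\prec N^{-1/6}$. Given the eigenvalues, the remaining entries have expected sum of squares at most
\[
2m\sum_{2\le j\le N^{1/2}}d_j^{-1}\prec N^{-1/2}N^{1/3}=N^{-1/6}.
\]
So $\|\alpha_A\|,\|\alpha_B\|<1/4$ with probability tending to one, and we work on this event from now on. There $\|(I+M^2)^{-1}\|\le4/3$.

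By \eqref{eq:haar} and \eqref{eq:traces}, $\omega^\top D_0^{-1}\omega=m\{1+o_p(1)\}$, and likewise for $\omega'$. Equation \eqref{eq:eps} gives
\[
\varepsilon\le\tfrac43|x|^2\le\tfrac43|D_0^{-1/2}(u_A+u_B)|^2\prec N^{-1/2}.
\]
Thus $\varepsilon/d_2\to0$ in probability, and
\begin{equation}\label{eq:x}
a_JN^{-1/2}\prec|x_J|^2\prec a_JN^{-1/2}.
\end{equation}

\subsection{The leading term}
Define $\Lambda=u_A^\top D_0^{-1}u_B$. From $D^{-1}=D_0^{-1}-\varepsilon D^{-1}D_0^{-1}$ and \eqref{eq:u},
\begin{equation}\label{eq:lead}
|\ip{x_A}{x_B}-\Lambda|\le\varepsilon|D_0^{-1}u_A||D_0^{-1}u_B|\prec a^{1/2}N^{-7/6}.
\end{equation}
Given $\omega$, the vector $\omega'$ is uniform on the unit sphere of $\omega^\perp$. Hence
\[
\Lambda=|u_A||u_B|\,\ell\,\zeta,\qquad\ell^2=\omega^\top D_0^{-2}\omega-(\omega^\top D_0^{-1}\omega)^2,
\]
where $\zeta$ is a coordinate of a uniform unit vector in $\mathbb R^{N-2}$, independent of $\ell$, $|u_A|$ and $|u_B|$. The first term of $\ell^2$ is $\prec N^{-2/3}$. It is also at least $\omega_2^2/d_2^2$, and $N^{-2/3}\prec\omega_2^2/d_2^2$. The second term is $\prec N^{-1}$. Consequently,
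\begin{equation}\label{eq:Lambda}
a^{1/2}N^{-5/6}\prec|\Lambda|\prec a^{1/2}N^{-5/6},\qquad\Prob(\Lambda>0)\to\tfrac12.
\end{equation}

\subsection{The error terms}
We claim that, for $J,L\in\{A,B\}$,
\begin{equation}\label{eq:ax}
|\alpha_Jx_L|^2\prec a_Ja_LN^{-7/6}+1_{\{J=L\}}\,a_JN^{-3/2}.
\end{equation}
Expanding $D^{-1}$ as above,
\[
|\alpha_Jx_L|\le|D_0^{-1/2}P\Omega_JD_0^{-1}u_L|+\varepsilon\|\alpha_J^0\||D_0^{-3/2}u_L|.
\]
The square of the last term is $\prec a_Ja_LN^{-3/2}$, by \eqref{eq:u} and \eqref{eq:alpha}. The square of the first term equals $\sum_{j\ge2}Z_j^2/d_j$, where
\[
Z_j=y^\top\Bigl(\sum_{k\ne1,j}\frac{v_kv_k^\top}{d_k}\Bigr)z,\qquad y=\Omega_J^\top v_j,\quad z=\Omega_Lv_1.
\]
The term $k=j$ is absent because $\Omega_J$ is antisymmetric.

Condition on the eigenvalues, $v_1$ and $v_j$, and apply \eqref{eq:haar} in the orthogonal complement of $v_1$ and $v_j$. Projecting onto this complement does not change $\ip yz$, since $y\perp v_j$ and $z\perp v_1$. If $J\ne L$, then $\ip yz=0$. If $J=L$, then $\E\ip yz^2\le a_J/(N-1)$. In both cases $\E|y|^2|z|^2\le3a_Ja_L$ by the Cauchy--Schwarz inequality. So, for an absolute constant $C$,
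\[
\E(Z_j^2\mid\lambda_1,\ldots,\lambda_N)\le C\Bigl(\frac{a_Ja_L\tr D_0^{-2}}{N^2}+1_{\{J=L\}}\frac{a_Jm^2}N\Bigr).
\]
Multiplying by $1/d_j$, summing over $j$ and using \eqref{eq:traces} proves \eqref{eq:ax}.

\subsection{Conclusion}
Since $M$ commutes with $(I+M^2)^{-1}$, we have $|p|\le\frac43|Mx|$. By \eqref{eq:alpha} and \eqref{eq:ax},
\[
|p|^2\prec N^{-7/6},\qquad|y_J-x_J|^2=|\alpha_Jp|^2\prec a_JN^{-7/6}.
\]
Thus \eqref{eq:x} also holds for $y_J$. By antisymmetry,
\[
\ip{y_A}{y_B}-\ip{x_A}{x_B}=-\ip{\alpha_Bx_A}p-\ip{\alpha_Ax_B}p+\ip{\alpha_Ap}{\alpha_Bp}\prec a^{1/2}N^{-7/6}.
\]
Together with \eqref{eq:lead} and \eqref{eq:Lambda}, this gives
\begin{equation}\label{eq:yy}
\ip{y_A}{y_B}=\Lambda\{1+o_p(1)\}.
\end{equation}
In particular, the angle between $y_A$ and $y_B$ tends to $\pi/2$ in probability. With probability tending to one, the two vectors are therefore independent, and
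\[
\rho_J^2\le2\sum_{L\in\{A,B\}}\frac{|\alpha_Jy_L|^2}{|y_L|^2}.
\]
Using $|\alpha_Jy_L|\le|\alpha_Jx_L|+\|\alpha_J\||\alpha_Lp|$, we obtain $\rho_J^2\prec a_JN^{-2/3}+N^{-1}$. Also $\ip{y_J}q\le|y_J||q|\prec a_J^{1/2}N^{-1/2}$. Hence
\[
\rho_A^2\ip{y_B}q\prec aN^{-7/6}+N^{-3/2},\qquad\rho_B^2\ip{y_A}q\prec a^{1/2}N^{-7/6}.
\]
Because $a\ge2/N$, both quantities are $\prec a^{1/2}N^{-1}$. By \eqref{eq:Lambda} and \eqref{eq:yy}, all the hypotheses of Lemma~\ref{lem:bd} hold on the event $\{\Lambda>0\}$, apart from a set of probability $o(1)$.

Let $\tau=\lambda_{\max}(i\Omega-G)$ and $\tau'=\lambda_{\max}(i\Omega'-G)$. The lemma gives
\[
\Prob(V\text{ is separable and }\tau>\tau')\ge\tfrac12-o(1).
\]
The orthogonal matrix that reverses the momenta of $B$ exchanges $\Omega$ and $\Omega'$, and preserves the law of $G$. Thus $\Prob(\tau'>\tau)=\Prob(\tau>\tau')\ge1/2-o(1)$. On the event $\{\tau'>\tau\}$ the matrix $V$ is not PPT. The two events in the theorem are disjoint, and each has probability at least $1/2-o(1)$, so both probabilities tend to $1/2$.\qed

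\section{Proof of Theorem \ref{thm:flat}}
Only sufficiency needs proof. Suppose that $V_0$ satisfies Condition~\ref{c:flat} and is PPT but not separable. The separable matrices form a closed convex set that contains $V_0+I$. Let $s>0$ be the smallest number for which $V=V_0+sI$ is separable. Then $V$ satisfies Condition~\ref{c:flat}, with constants that we again call $\nu_A,\nu_B$, and
\begin{equation}\label{eq:strict}
V+i\Omega>0,\qquad V+i\Omega'>0.
\end{equation}
We will find a null vector of the second matrix.

\medskip\noindent\textbf{Step 1: optimality conditions.}
Choose $\gamma=\gamma_A\oplus\gamma_B\le V$ as in \eqref{eq:ww}. By Williamson's theorem we may assume that $\gamma_A$ and $\gamma_B$ are pure, so that $\gamma\Omega\gamma=\Omega$. Put $\Delta=V-\gamma\ge0$.

Since $V$ is a boundary point, there is a real symmetric $Y\ne0$ such that $V$ minimizes $\tr(Y\,\cdot)$ over the separable set. This is the dual witness of \citet{HE06}. The set is closed under adding positive semidefinite matrices, so $Y\ge0$. As $\gamma$ is separable, $\tr(Y\Delta)=0$ and $\gamma$ is also a minimizer. Write $Y=LL^\top$, and let $L_A,L_B$ be the row blocks of $L$. Then $\Delta L=0$.

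Fix $J\in\{A,B\}$ and put $Y_J=L_JL_J^\top$. For symmetric $H$, the matrix $e^{t\Omega_JH}$ is symplectic, so congruence by it maps $\gamma_J$ to another QCM. Differentiating the objective at $t=0$ gives $\tr\{H(\gamma_JY_J\Omega_J-\Omega_JY_J\gamma_J)\}=0$. The matrix in parentheses is symmetric, so it vanishes. With $X_J=\Omega_J\gamma_J$, we get
\[
X_J^2=-I,\qquad\gamma_JX_J=\Omega_J,\qquad X_JY_J=-Y_JX_J^\top.
\]
The last identity shows that $X_J$ preserves the range of $L_J$. Let $K_J=L_J^+X_JL_J$, where ${}^+$ denotes the Moore--Penrose inverse. It equals $L_J^+X_JY_J(L_J^+)^\top$, so it is antisymmetric. Moreover,
\begin{equation}\label{eq:K}
X_JL_J=L_JK_J,\qquad K_J^2=-L_J^+L_J.
\end{equation}

\medskip\noindent\textbf{Step 2: use of Condition~\ref{c:flat}.}
Since $\Omega\gamma\Omega^\top=\gamma^{-1}$, the matrix $Q=\Delta+\Omega\Delta\Omega^\top$ is block diagonal, with blocks
\[
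Q_J=2\nu_JI-\gamma_J-\gamma_J^{-1}.
\]
Each block commutes with $\gamma_J$ and $\Omega_J$.

We claim that $Q_J>0$. Otherwise its kernel, which is invariant under $X_J$, contains a complex vector $z\ne0$ with $X_Jz=iz$. Equivalently, $\gamma_Jz=-i\Omega_Jz$. Pad $z$ with zeros. As $0\le\Delta\le Q$, we have $\Delta z=0$, and so $(V+i\Omega)z=0$. This contradicts \eqref{eq:strict}.

Now $Q\Omega=\Delta\Omega+\Omega\Delta$ and $\Delta L=0$, so $L^\top Q\Omega L=0$. This reads
\[
\beta_A+\beta_B=0,\qquad\beta_J=L_J^\top Q_J\Omega_JL_J.
\]
By \eqref{eq:K} and $\Omega_J=\gamma_JX_J$, we have $\beta_J=R_JK_J$, where $R_J=L_J^\top Q_J\gamma_JL_J$. The matrix $Q_J\gamma_J$ is positive definite. Hence $R_J\ge0$, and its range is that of the projection $L_J^+L_J=K_JK_J^\top$. It follows that
\[
R_J=(\beta_J\beta_J^\top)^{1/2},\qquad K_J=R_J^+\beta_J.
\]
Therefore $K_B=-K_A$.

\medskip\noindent\textbf{Step 3: the contradiction.}
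Since $L\ne0$, \eqref{eq:K} shows that $K_A\ne0$. So there is $w\ne0$ with $K_Aw=iw$, and $L_Aw\ne0$. Let $\xi=Lw$, with blocks $\xi_A,\xi_B$. By \eqref{eq:K}, $X_A\xi_A=i\xi_A$ and $X_B\xi_B=-i\xi_B$. These equations say that $\gamma\xi=-i\Omega'\xi$. As $\Delta\xi=0$, we conclude that $(V+i\Omega')\xi=0$, contrary to \eqref{eq:strict}.\qed

\section{Proofs of Theorem \ref{thm:gbs} and Corollary \ref{cor:gbs}}
\begin{proof}[Proof of Theorem~\ref{thm:gbs}]
\textbf{Step 1: reduction to a norm.}
Let $Z=I_{n_A}\oplus(-I_{n_B})$. Conjugation by the unitary matrix $2^{-1/2}\bigl(\begin{smallmatrix}I&iI\\I&-iI\end{smallmatrix}\bigr)$ turns $V-i\Omega'$ into
\[
\begin{pmatrix}\nu I-Z&\mu W\\\mu W^*&\nu I+Z\end{pmatrix}.
\]
Put $D_1=(\nu I-Z)^{-1}$ and $D_2=(\nu I+Z)^{-1}$, which are positive definite because $\nu>1$. By Theorem~\ref{thm:flat}, both separability and the PPT property are equivalent to
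\[
\mu^2\|D_1^{1/2}WD_2^{1/2}\|^2\le1.
\]
It suffices to show that this squared norm tends to $1/\Phi$. From now on we pad $D_1$, $D_2$ and $W$ with zeros to order $K$.

\medskip\noindent\textbf{Step 2: convergence of the norm.}
A family of matrices converges \emph{strongly} if the normalized trace and the norm of every $*$-polynomial converge to those of a limit family, in a $C^*$-algebra with a faithful trace. We use the following theorem of \citet{FSW21}. Independent normalized GOE matrices, together with a strongly convergent deterministic family, converge strongly almost surely. Their limits are free semicircular elements, free from the limit of the deterministic family.

Let $P_A,P_B$ be the coordinate projections in $\mathbb C^K$ onto the two subsystems, and let $P=P_A+P_B$. Apply the theorem to two GOE matrices of order $2K$. Take as deterministic family the $2\times2$ block matrix units together with $I_2\otimes P_A$ and $I_2\otimes P_B$. This family converges strongly because $a$, $b$ and $1-a-b$ are positive.

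After scaling, the upper right blocks $X,Y$ of the two GOE matrices are independent matrices with independent $N(0,1/K)$ entries. They converge strongly, jointly with $P_A$ and $P_B$. Their limits are $*$-free circular elements, free from the limits of the projections \citep{NS06}. Put $C=(X+iY)/2^{1/2}$. The pair $(C,\bar C)$ is a unitary linear transform of $(X,Y)$, so its limit is again a $*$-free circular pair. In other words, $\bar C$ has the same joint limit as an independent copy $C'$ of $C$.

Define $Q(C)=(PCC^*P)^{-1/2}PC$, with the inverse taken on the range of $P$. Its nonzero rows are distributed as the first $n$ rows of a Haar unitary matrix. Hence $W$ has the law of $Q(C)Q(\bar C)^*$. Since $a+b<1$, the nonzero eigenvalues of $PCC^*P$ stay bounded away from zero \citep{BY93}. Strong convergence therefore extends to $Q(C)$ and $Q(\bar C)$ by continuous functional calculus.

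The limit of $Q(C)Q(\bar C)^*$, jointly with $P_A$ and $P_B$, has the same $*$-distribution as that of $Q(C)Q(C')^*$. The latter matrix has the law of $PU'P$ with $U'$ Haar unitary, and $U'$ is asymptotically free from the projections \citep{NS06}. Since the limiting trace is faithful, we conclude that, in probability,
\[
\|D_1^{1/2}WD_2^{1/2}\|^2\to\lambda_*:=\max\operatorname{supp}(\pi_1\boxtimes\pi_2),
\]
where $\pi_j$ is the limiting spectral law of $D_j$ and $\boxtimes$ is free multiplicative convolution.

\medskip\noindent\textbf{Step 3: the edge.}
For a law $\pi$ write $\psi_\pi(z)=\int zt(1-zt)^{-1}\,d\pi(t)$. The left side of \eqref{eq:chi} is $\psi_{\pi_1}(z)$. So $\chi_j$ is the inverse of $\psi_{\pi_j}$, and it is real analytic on $[0,\infty)$. Let
\[
\psi=\psi_{\pi_1\boxtimes\pi_2},\qquad\chi(w)=\frac{1+w}w\chi_1(w)\chi_2(w).
\]
Multiplicativity of the $S$-transform \citep{NS06} gives $\chi(\psi(z))=z$ near zero. By analyticity this holds on $[0,z_*)$, where $z_*=1/\lambda_*$.

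Let $w_*=\lim_{z\uparrow z_*}\psi(z)$. If $w_*=\infty$, then $z_*=\sup\chi=\Phi$. If $w_*<\infty$, then $\chi(w_*)=z_*$ and $\chi'(w_*)=0$. Indeed, a nonzero derivative would continue $\psi$ analytically across $z_*$. This is impossible by Pringsheim's theorem, as $\psi$ has nonnegative Taylor coefficients and radius of convergence $z_*$. It remains to show that a critical point of $\chi$ is a global maximum.

Realize $\pi_j$ as the spectral measure, at the first basis vector, of a positive semidefinite matrix $\bigl(\begin{smallmatrix}c&v^\top\\v&H\end{smallmatrix}\bigr)$ of order three. The Schur complement formula gives
\[
\frac{\psi_{\pi_j}(z)}{1+\psi_{\pi_j}(z)}=cz+z^2v^\top(I-zH)^{-1}v\qquad(0\le z<\nu-1).
\]
The right side is a power series with nonnegative coefficients, so its logarithm is a convex increasing function of $\log z$. Hence $\log\chi_j(w)$ is concave in $t=\log\{w/(1+w)\}$. The same is then true of $\log\chi=\log\chi_1+\log\chi_2-t$. Thus $z_*=\Phi$ in both cases.
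\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gbs}]
When $a=b$ we have $\chi_1=\chi_2$. Write their common value as $z=\nu-x$, with $1<x<\nu$. Then \eqref{eq:chi} becomes $w=\kappa zx/(x^2-1)$, and
\[
\Phi=\max_{1\le x\le\nu}\Bigl\{(\nu-x)^2+\frac{(\nu-x)(x^2-1)}{\kappa x}\Bigr\}.
\]
Since $\mu-(\nu-1)=\eta(1-e^{-2r})>0$, the quantity $\mu^2-(\nu-x)^2$ is positive on $[1,\nu]$. So $\mu^2<\Phi$ is equivalent to $\kappa<\kappa_*$, and $\mu^2>\Phi$ is equivalent to $\kappa>\kappa_*$.

If $\eta=1$, then $\mu^2=\nu^2-1$, and $\mu^2-(\nu-x)^2=2x(\nu-x)+x^2-1$. This gives the second formula. The expression being minimized exceeds $2$ and decreases in $\nu$. At $x=\nu^{1/2}$ it tends to $2$ as $\nu\to\infty$. As $r\to0$ it equals $\{1+o(1)\}\{(x-1)^{-1}+(\nu-x)^{-1}\}$ uniformly in $x$. Its minimum is then asymptotic to $4/(\nu-1)$, and hence to $2/r^2$.
\end{proof}

\end{document}
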